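# Projections of Ahlfors regular sets via the Cramér–Rao inequality: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Orponen's multiplicity theorem for projections of regular planar sets. The proof uses no inverse theorem and no additive combinatorics. Orponen's paper also states a consequence in which one direction works for all subsets of measure $\delta^\kappa$. We show that this statement is false as printed. We prove that it becomes true when one direction is replaced by a bounded number of directions, or when $\delta^\kappa$ is replaced by an arbitrarily small constant.

## 1. Introduction

Write $\pi_\theta(x)=\theta\cdot x$ for $\theta\in S^1$, and let $B(1)$ be the open unit disc. Scales $\delta=2^{-n}$ are dyadic, $|S|_\delta$ is the number of dyadic $\delta$-cubes meeting $S$, and logarithms have base 2. Following [O], a measure $\mu$ is

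- *$(s,C)$-Frostman* if $\mu(B(x,r))\le Cr^s$ for all $x$ and $r$;
- *$(s,C)$-regular* if, in addition, $\operatorname{spt}\mu\cap B(x,R)$ can be covered by $C(R/r)^s$ balls of radius $r$ whenever $r\le R$;
- *Ahlfors $(s,C)$-regular* if $C^{-1}r^s\le\mu(B(x,r))\le Cr^s$ for $x\in\operatorname{spt}\mu$ and $0<r\le\operatorname{diam}\operatorname{spt}\mu$. Point masses are excluded.

Ahlfors $(s,C)$-regular measures in the plane are $(s,O(C^2))$-regular.

### Previous results

Orponen [O] makes two main statements. For the first, let $H_\theta(K,\delta^{-\sigma})$ be the set of $x$ for which the segment $B(x,1)\cap\pi_\theta^{-1}(\pi_\theta x)$ meets at least $\delta^{-\sigma}$ of the dyadic $\delta$-squares that meet $K$.

**Theorem A** ([O, Theorem 1.13]). *Given $C,\epsilon,\sigma>0$, the following holds for $\delta\le\delta_0(C,\epsilon,\sigma)$. If $s\in[0,1]$, $\mu$ is an $(s,C)$-regular measure on $\mathbb R^2$, and $\nu$ is an $(\epsilon,C)$-Frostman measure on $S^1$, then*
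$$\int\mu\big(B(1)\cap H_\theta(\operatorname{spt}\mu,\delta^{-\sigma})\big)\,d\nu(\theta)\le\epsilon .$$

**Statement B** ([O, Theorem 1.3]). *Given $C>0$, $s,\tau\in(0,1]$ and $\underline s\in[0,s)$, there are $\kappa,\delta_0>0$ such that the following holds for $\delta\le\delta_0$. If $\mu$ is Ahlfors $(s,C)$-regular and $\nu$ is a $(\tau,C)$-Frostman probability measure on $S^1$, then some $\theta\in\operatorname{spt}\nu$ satisfies $|\pi_\theta F|_\delta\ge\delta^{-\underline s}$ for all Borel $F\subset B(1)$ with $\mu(F)\ge\delta^\kappa$.*

Sections 2–6 of [O] prove Theorem A. They use an induction on $\sigma$, several multiscale regularisations, a reduction to product sets, and Shmerkin's inverse theorem [S]. Section 7 of [O] argues that Statement B follows.

Related results also rest on inverse theorems. Wu [W] showed that a class of measures including the Ahlfors regular ones has only countably many exceptional directions for packing dimension. He uses CP-distributions and Hochman's inverse theorem. Orponen and Shmerkin [OS] treat uniformly perfect, and more generally "spread-out", measures $\nu$. They use the Balog–Szemerédi–Gowers theorem, the Plünnecke–Ruzsa inequalities and [S].

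### What is new

Statement B cannot be proved as printed, because it is false.

**Theorem C.** *There is an absolute constant $C$ with the following property. For arbitrarily small $\delta$ there are an Ahlfors $(1,C)$-regular probability measure $\mu$ on $B(1)$ and a $(\frac16,C)$-Frostman probability measure $\nu$ on $S^1$ such that every $\theta\in\operatorname{spt}\nu$ admits a compact set $F\subset\operatorname{spt}\mu$ with*
$$\mu(F)\ge(\log\tfrac1\delta)^{-12},\qquad |\pi_\theta F|_\delta\le C\delta^{-5/6}\log\tfrac1\delta .$$

This contradicts Statement B for $s=1$, $\tau=1/6$, $\underline s=0.9$ and every $\kappa>0$. Section 7 below gives the example and locates the faulty step in [O]. I know of no earlier record of this error.

The main contribution is a short proof of Theorem A at full strength, together with the following corrected form of Statement B.

**Theorem D.** *Given $C\ge1$, $\tau>0$ and $\epsilon\in(0,1)$, there are $\delta_0>0$ and $N_0$ such that the following holds. Let $\delta\le\delta_0$ and $s\in[0,1]$. Let $\mu$ be $(s,C)$-regular, and let $\nu$ be a $(\tau,C)$-Frostman probability measure on $S^1$. Consider the inequality*
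$$|\pi_\theta F|_\delta\ge\delta^{\epsilon-s}\mu(F).\tag{1}$$

*(a) For every Borel $E\subset B(1)$ there is a set of directions of $\nu$-measure at least $1-\epsilon$, each of which satisfies (1) for all Borel $F\subset E$ with $\mu(F)\ge\epsilon\mu(E)$.*

*(b) There is a set $\Theta\subset\operatorname{spt}\nu$ of at most $N_0$ directions, independent of $s$, $\mu$ and $\delta$, such that every Borel $F\subset B(1)$ satisfies (1) for some $\theta\in\Theta$.*

With $\epsilon=\kappa=(s-\underline s)/2$, part (b) is Statement B with boundedly many directions in place of one. With $E=B(1)$, part (a) is Statement B with any fixed constant in place of $\delta^\kappa$. Theorem C shows that this constant cannot in general be lowered to $(\log\frac1\delta)^{-12}$. I do not determine the optimal threshold, or whether Statement B survives for some $s<1$.

The proofs use only textbook properties of Shannon entropy and the classical formula (5) for the derivative of information in Gaussian noise.

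### The idea

Let $X$ be a random point and $P=\theta\cdot X$. Observe $P$ through Gaussian noise of size $2^{-t}$ and estimate it. The mean square error, in units of the noise, measures the dimension of $P$ at that scale. If it is less than 1, the estimator beats the Cramér–Rao bound for unbiased estimators. Its bias must then vary with $P$, so the bias locates $P$.

In a configuration that loses the most entropy under projection, the bias depends essentially only on a small neighbourhood of $X$. It is therefore nearly the same for two nearby directions. So one projection nearly determines the other, and together they nearly determine $X$. Hence almost no entropy is lost.

Comparing nearby directions is an idea used in [O] and [W], and [O] also works near a critical exponent. Lemma 1 is a form of the local entropy averages of Hochman and Shmerkin [HS]. The link between estimation error and dimension appears in [WV]. The new step is the use of the bias in Proposition 5.

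## 2. Entropy loss

For $x\in\mathbb R^d$ put $x_j=2^{-j}\lfloor2^jx\rfloor$, coordinatewise. We use the same notation for random variables. Entropy and mutual information are denoted by $H$ and $I$. We often use that $H(U\mid V)\le\log N$ if each value of $V$ leaves at most $N$ possible values of $U$.

Let $\mathcal X(s,A)$ be the class of random points $X\in[-1,1)^2$ such that, for all $j,k\ge0$, each value of $X_j$ leaves at most $A2^{sk}$ possible values of $X_{j+k}$. This class is preserved by

- conditioning on an event;
- replacing $X$ by $X_n$;
- *zooming*, that is, conditioning on $X_j=z$ and passing to $2^j(X-z)$.

Define the *entropy loss*
$$L_n(X,\theta)=H\big(X_n\mid(\theta\cdot X)_n\big)\in[0,2n+2].$$
Perturbing $\theta\cdot X$ by $O(2^{-n})$ changes it by $O(1)$. In particular,
$$L_n(X_n,\theta)=L_n(X,\theta)+O(1).\tag{2}$$
For fixed $s,A,\tau,C$ and a probability measure $\nu$ on $S^1$, put
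$$D_n(\nu)=\sup_{X\in\mathcal X(s,A)}\int L_n(X,\theta)\,d\nu(\theta),\qquad D_n=\sup_\nu D_n(\nu).$$
The last supremum is over $(\tau,C)$-Frostman probability measures.

**Theorem E.** *If $s\le1$, then $D_n=o(n)$.*

Given $X$ and $n$, write $P=(\theta\cdot X)_n$. For $m$ dividing $n$, let $J_m=\{0,m,\dots,n-m\}$ and
$$G_m(\theta)=\sum_{j\in J_m}I(P_{j+m};X_j\mid P_j)\ge0 .$$

**Lemma 1.** *There is an absolute constant $c_0$ such that, for $X\in\mathcal X(s,A)$, any probability measure $\nu$, and $m$ dividing $n$,*
$$\int\big(L_n(X,\theta)+G_m(\theta)\big)\,d\nu(\theta)\le\frac nm\big(D_m(\nu)+c_0\big).\tag{3}$$
*Consequently, for all $n\ge m$,*
$$D_n(\nu)\le\frac nm\big(D_m(\nu)+c_0\big)+2m.\tag{4}$$

*Proof.* Each value of $X_k$ leaves at most three values of $P_k$. The chain rule therefore gives
$$\begin{aligned}
L_n+G_m&=H(X_n)-H(P_n)+G_m+O(1)\\
&=\sum_{j\in J_m}\big[H(X_{j+m}\mid X_j)-H(P_{j+m}\mid P_j,X_j)\big]+O(1)\\
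&=\sum_{j\in J_m}\big[H(X_{j+m}\mid P_{j+m},X_j)+O(1)\big].
\end{aligned}$$
Condition on $X_j=z$, and let $X^z$ be the zoomed point. Then $X_{j+m}$ and $(X^z)_m$ determine each other, and $P_{j+m}$ leaves at most two values of $(\theta\cdot X^z)_m$. Hence
$$H(X_{j+m}\mid P_{j+m},X_j=z)\le L_m(X^z,\theta)+1 .$$
Averaging over $z$ and $\theta$ gives (3). For (4), round $n$ down to a multiple of $m$ and use $L_{k+1}\le L_k+2$. ∎

## 3. Three facts about Gaussian noise

In this section $X$ takes finitely many values, and $P,P',W$ are functions of $X$, with $P$ and $P'$ real. Let $Z$ be a standard Gaussian independent of $X$, and let $\|\cdot\|$ be the $L^2$ norm. For $t\ge0$ define the estimation error
$$\xi_t(P\mid W)=\mathbb E\big[2^tP\,\big|\,2^tP+Z,\,W\big]-2^tP .$$
Write $\xi_t(P)$ when $W$ is constant. On the event $W=w$, the variable $\xi_t(P\mid W)$ is $\xi_t(P)$ computed for the conditional law. Conditional expectation is the best $L^2$ estimator, so $\|\xi_t(P\mid W)\|\le\|Z\|=1$.

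We use de Bruijn's identity in the form of [GSV, Theorem 1]. If $\mathbb EP^2<\infty$ and information is measured in nats, then
$$\frac d{d\gamma}I(P;\sqrt\gamma P+Z)=\frac12\big\|P-\mathbb E[P\mid\sqrt\gamma P+Z]\big\|^2.\tag{5}$$
In bits, with $\gamma=4^t$, this reads $\frac d{dt}I(P;2^tP+Z)=\|\xi_t(P)\|^2$.

**Lemma 2.** *For integers $0\le j\le k$, with absolute implied constants,*
$$\int_j^k\|\xi_t(P)\|^2dt=H(P_k\mid P_j)+O(1),\tag{6}$$
$$\int_j^k\|\xi_t(P)-\xi_t(P\mid W)\|^2dt=I(P_k;W\mid P_j)+O(1).\tag{7}$$

*Proof.* Let $U=2^kP$ and $Y=U+Z$. Then
$$I(U;Y)=H(\lfloor U\rfloor)-H(\lfloor U\rfloor\mid Y)+I(U;Y\mid\lfloor U\rfloor).$$
Since $\lfloor Y\rfloor-\lfloor U\rfloor-\lfloor Z\rfloor\in\{0,1\}$, we have $H(\lfloor U\rfloor\mid Y)\le H(\lfloor Z\rfloor)+1=O(1)$. The last term is at most $\frac12$, because $Y$ has variance at most 2 given $\lfloor U\rfloor$, and Gaussians maximise entropy for a given variance. Thus $I(P;2^kP+Z)=H(P_k)+O(1)$, and integrating (5) gives (6).

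The difference $\xi_t(P)-\xi_t(P\mid W)$ is a function of $(2^tP+Z,W)$, so it is orthogonal to $\xi_t(P\mid W)$. Its squared norm is therefore $\|\xi_t(P)\|^2-\|\xi_t(P\mid W)\|^2$. Now (7) follows by applying (6) to $P$ and to $P$ conditioned on each value of $W$. ∎

**Lemma 3 (continuity).** *Let $R\ge1$. Suppose that whenever $W(x)=W(y)$, the numbers $d=2^t(P(y)-P(x))$ and $d'=2^t(P'(y)-P'(x))$ satisfy $|d|,|d'|\le R$ and $|d-d'|\le\eta$. Then*
$$\|\xi_t(P\mid W)-\xi_t(P'\mid W)\|\le3R^2\eta .$$

*Proof.* Fix $X=x$ and $Z$. By Bayes' formula, $\xi_t(P\mid W)$ is the mean of $d$ over $\{y:W(y)=W(x)\}$, with weights proportional to $\mathbb P(X=y)e^{-(Z-d)^2/2}$.

Replace $d$, also in the weights, by $d_u=d+u(d'-d)$ for $0\le u\le1$. The $u$-derivative of the weighted mean is
$$\operatorname{Mean}(d'-d)+\operatorname{Cov}\big(d_u,(Z-d_u)(d'-d)\big).$$
Its absolute value is at most $\eta+R(|Z|+R)\eta$. Integrate in $u$ and take $L^2$ norms. ∎

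The third fact is the Hammersley–Chapman–Robbins form of the Cramér–Rao inequality [Ha, CR]. For a value $p$ of $P$, define the *bias* and the *root mean square error*
$$b_t(p)=\mathbb E[\xi_t(P)\mid P=p],\qquad r_t(p)=\mathbb E[\xi_t(P)^2\mid P=p]^{1/2}.$$

**Lemma 4.** *If $p,q$ are values of $P$ and $h=2^t(q-p)$, then*
$$|h|\le|b_t(q)-b_t(p)|+r_t(p)\sqrt{e^{h^2}-1}.$$

*Proof.* Let $f(y)=\mathbb E[2^tP\mid2^tP+Z=y]$ and $u=2^tp$. Shifting the Gaussian density gives
$$\begin{aligned}h+b_t(q)-b_t(p)&=\mathbb Ef(u+h+Z)-\mathbb Ef(u+Z)\\&=\mathbb E\big[(f(u+Z)-u)(e^{hZ-h^2/2}-1)\big].\end{aligned}$$
The two factors have norms $r_t(p)$ and $\sqrt{e^{h^2}-1}$. Apply Cauchy–Schwarz. ∎

## 4. One projection determines a nearby one

**Proposition 5.** *Let $s<1$, and let $X\in\mathcal X(s,A)$ take finitely many values. Suppose that $l$ and $m$ divide $n$, and that $0<|\theta-\theta'|\le2^{-4m}$. Put*
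$$\mathcal E=G_m(\theta)+G_m(\theta')+\frac nm+m .$$
*Then, with an implied constant depending only on $s$ and $A$,*
$$L_n(X,\theta)\lesssim\frac nl+G_l(\theta')+16^l\mathcal E+\log\frac1{|\theta-\theta'|}.$$

*Proof.* Let $P=(\theta\cdot X)_n$ and $P'=(\theta'\cdot X)_n$. Let $b_t$ be the bias for $P$, and let $b'_t,r'_t$ be the bias and root mean square error for $P'$. Put $\lambda=(1+\sqrt s)/2\in(\sqrt s,1)$. For $j\in J_l$ define two bad events, both determined by $X$:
$$U_j=\Big\{\frac1l\int_j^{j+l}|b_t(P)-b'_t(P')|^2dt>16^{-l}\Big\},\qquad V_j=\Big\{\frac1l\int_j^{j+l}r'_t(P')^2dt>\lambda^2\Big\}.$$

**Step 1: the two biases usually agree.** Let $j\in J_m$ and $t\in[j,j+m]$. If $t\le n-3m$, Lemma 3 applies with $W=X_j$, because
$$|d|,|d'|\le2^t\big(\sqrt2\,2^{-j}+2^{-n}\big)\le3\cdot2^m,$$
$$|d-d'|\le2^t\big(\sqrt2\,2^{-j}|\theta-\theta'|+2^{1-n}\big)\le4\cdot2^{-3m}.$$
It gives $\|\xi_t(P\mid X_j)-\xi_t(P'\mid X_j)\|\lesssim2^{-m}$. For $t>n-3m$ this norm is at most 2.

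On each interval $[j,j+m]$, use (7) to compare $\xi_t(P)$ with $\xi_t(P\mid X_j)$, and likewise for $P'$. The triangle inequality gives
$$\int_0^n\|\xi_t(P)-\xi_t(P')\|^2dt\lesssim G_m(\theta)+G_m(\theta')+\frac nm+4^{-m}n+m\lesssim\mathcal E .$$
Now $b_t(P)-b'_t(P')=\mathbb E[\xi_t(P)-\xi_t(P')\mid X]$. By the inequalities of Jensen and Markov,
$$\sum_{j\in J_l}l\,\mathbb P(U_j)\lesssim16^l\mathcal E.\tag{8}$$

**Step 2: the estimator usually beats the noise.** Let $j\in J_l$ and $W=(X_j,1_{V_j})$. Each value of $W$ leaves at most $3A2^{sl}$ values of $P'_{j+l}$. So (6) gives, for every value $w$,
$$\int_j^{j+l}\mathbb E\big[\xi_t(P'\mid W)^2\,\big|\,W=w\big]\,dt\le sl+O(1).$$
Hence the norm of $\xi_t(P'\mid W)$ in $L^2(V_j\times[j,j+l],\,d\mathbb P\,dt)$ is at most $\sqrt{sl\,\mathbb P(V_j)}+O(1)$. By the definition of $V_j$, the norm of $\xi_t(P')$ in this space is at least $\lambda\sqrt{l\,\mathbb P(V_j)}$.

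Since $\lambda>\sqrt s$, the triangle inequality and (7) give
$$l\,\mathbb P(V_j)\lesssim I(P'_{j+l};W\mid P'_j)+1\le I(P'_{j+l};X_j\mid P'_j)+2 .$$
Summing over $j$,
$$\sum_{j\in J_l}l\,\mathbb P(V_j)\lesssim G_l(\theta')+\frac nl.\tag{9}$$

**Step 3: the bias locates $P'$.** Choose $c=c(s)>0$ such that $\sqrt{e^{h^2}-1}\le\lambda^{-1/2}|h|$ for $|h|\le c$. Take two outcomes outside $U_j\cup V_j$ with the same value of $P$. Suppose that their values $p,q$ of $P'$ satisfy $0<|p-q|\le c2^{-j-l}$.

For $t\in[j,j+l]$, apply Lemma 4 to $P'$ and divide by $|h|\ge2^j|p-q|$:
$$1\le\frac{|b'_t(q)-b'_t(p)|}{2^j|p-q|}+\lambda^{-1/2}r'_t(p).$$
Average this over $t\in[j,j+l]$. Both outcomes avoid $U_j$ and share the value $b_t(P)$, so the numerator has average at most $2\cdot4^{-l}$. They avoid $V_j$, so $r'_t(p)$ has average at most $\lambda$. Therefore
$$|p-q|\le\frac2{1-\sqrt\lambda}\,2^{-j-2l}.$$

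A dyadic interval of length $2^{-j-l}$ splits into $O(1)$ intervals of length at most $c2^{-j-l}$. So outside $U_j\cup V_j$, each value of $(P,P'_{j+l})$ leaves only $O(1)$ values of $P'_{j+2l}$. On $U_j\cup V_j$ it leaves at most $2^l$. Revealing which case occurs costs one bit, so
$$H(P'_{j+2l}\mid P'_{j+l},P)\le O(1)+l\,\mathbb P(U_j\cup V_j).$$
Sum over $j\in J_l$, and use $H(P'_l)\le l+2$ together with (8) and (9):
$$H(P'\mid P)\lesssim\frac nl+G_l(\theta')+16^l\mathcal E .$$

Finally, $(P,P')$ confines $X$ to a parallelogram of diameter $O(2^{-n}/|\theta-\theta'|)$. Thus
$$H(X_n\mid P)\le H(P'\mid P)+H(X_n\mid P,P')\le H(P'\mid P)+2\log\frac1{|\theta-\theta'|}+O(1).\qquad∎$$

## 5. Proof of Theorem E

**The case $s<1$.** By (4), $\limsup D_n/n\le(D_m+c_0)/m$ for every $m$. Hence $\beta=\lim D_n/n$ exists, and
$$\epsilon_k:=\frac{D_k+c_0}k-\beta\longrightarrow0 .$$

Fix $l$ and $m$, and let $n\to\infty$ through multiples of $lm$. Using (2), choose for each $n$ a finitely valued $X\in\mathcal X(s,A)$ and a $(\tau,C)$-Frostman probability measure $\nu$ with
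$$\int L_n(X,\theta)\,d\nu(\theta)\ge D_n-O(1)=(\beta+o(1))n .$$
Then (3) gives $\int G_k\,d\nu\le(\epsilon_k+o(1))n$ for $k=l$ and $k=m$.

Partition $S^1$ into $O(2^{4m})$ arcs of length at most $2^{-4m}$. Sample $\theta$ from $\nu$, and then sample $\theta'$ from $\nu$ conditioned on the arc containing $\theta$. Both directions have law $\nu$, and
$$\mathbb P(|\theta-\theta'|<r)\le\sum_{\text{arcs }S:\ \nu(S)>0}\nu(S)\frac{Cr^\tau}{\nu(S)}=O(2^{4m}Cr^\tau).$$
So $|\theta-\theta'|\ge2^{-\sqrt n}$ with probability $1-o(1)$. Apply Proposition 5 on this event, and use $L_n\le2n+2$ on its complement. Take expectations, divide by $n$, and pass to the limit:
$$\beta\lesssim\frac1l+\epsilon_l+16^l\Big(\epsilon_m+\frac1m\Big).$$
The implied constant depends only on $s$ and $A$. Letting $m\to\infty$ and then $l\to\infty$ gives $\beta=0$.

**The case $s=1$.** We lower the dimension by revealing a few digits. Fix integers $M>a$ with $2^a\ge2A$. Let $X\in\mathcal X(1,A)$. By (2) we may assume $X=X_n$.

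Let $W$ list the binary digits $X_i-X_{i-1}$ with $1\le i\le n$ and $i\equiv1,\dots,a\pmod M$. Then $H(W)\le2a\lceil n/M\rceil$.

Given $W=w$, each value of $X_{kM}$ determines $X_{kM+a}$. It therefore leaves at most $A2^{M-a}\le2^{M-1}$ values of $X_{(k+1)M}$. Any range of digits consists of such full blocks and fewer than $2M$ other digits. So the conditioned point $X^w$ lies in $\mathcal X(1-1/M,16^M)$. Moreover,
$$L_n(X,\theta)\le H(W)+\sum_w\mathbb P(W=w)\,L_n(X^w,\theta).$$
The first case now gives $\limsup D_n/n\le2a/M$. Let $M\to\infty$. ∎

## 6. Proofs of Theorems D and A

If $\mu$ is $(s,C)$-regular with $s\le1$, every random point of $\operatorname{spt}\mu\cap B(1)$ lies in $\mathcal X(1,9C)$. We use Theorem E for this class, so no threshold depends on $s$.

**Proof of Theorem D.** Null sets satisfy (1) trivially. If $\mu(F)>0$, let $X^F$ have law $\mu|_F/\mu(F)$. Each dyadic $\delta$-square has $\mu$-measure at most $C\delta^s$, so
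$$L_n(X^F,\theta)\ge H(X^F_n)-H\big((\theta\cdot X^F)_n\big)\ge\log\frac{\mu(F)}{C\delta^s}-\log|\pi_\theta F|_\delta .$$
Thus, once $\delta^{\epsilon/2}\le1/C$, inequality (1) follows from
$$L_n(X^F,\theta)\le\epsilon n/2.\tag{10}$$

(a) Assume $\mu(E)>0$, and take $n$ so large that $D_n\le\epsilon^3n/2$. By Markov's inequality, $L_n(X^E,\theta)\le\epsilon^2n/2$ on a set of $\nu$-measure at least $1-\epsilon$. Conditioning on whether $X^E\in F$ gives
$$L_n(X^E,\theta)\ge\frac{\mu(F)}{\mu(E)}L_n(X^F,\theta)\ge\epsilon L_n(X^F,\theta).$$
So these directions satisfy (10) for all admissible $F$.

(b) Partition $S^1$ into $O(2^m)$ arcs of length at most $2^{-m}$. In each arc of positive measure, move all the $\nu$-mass to one point of $\operatorname{spt}\nu$ in that arc. Call the resulting measure $\nu'$ and its support $\Theta$.

This changes each $L_m$ by $O(1)$, so $D_m(\nu')\le D_m+O(1)$. By Theorem E we can fix $m=m(C,\tau,\epsilon)$ with $D_m(\nu')+c_0\le\epsilon m/4$. Then (4) gives $D_n(\nu')\le\epsilon n/2$ for all $n\ge8m/\epsilon$. Hence every $F$ of positive measure satisfies (10) for some $\theta\in\Theta$. ∎

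**Proof of Theorem A.** Assume $C\ge1$ and $\epsilon<1$; this loses nothing. Put $K=\operatorname{spt}\mu$ and $F_\theta=B(1)\cap H_\theta(K,\delta^{-\sigma})$.

There are $O(C\delta^{-s})$ dyadic $\delta$-squares meeting $K\cap B(0,4)$. The projection of each meets at most three dyadic $\delta$-intervals. Every such interval meeting $\pi_\theta F_\theta$ meets the projections of at least $\delta^{-\sigma}$ of these squares. Hence
$$|\pi_\theta F_\theta|_\delta=O(C\delta^{\sigma-s}).$$

We have $\mu(B(1))\le C$ and $\nu(S^1)\le4C$. If $\nu(S^1)\le\epsilon/C$, there is nothing to prove. Otherwise $\nu/\nu(S^1)$ is $(\epsilon,C^2/\epsilon)$-Frostman. Apply Theorem D(a) to it, with $E=B(1)$ and accuracy $\epsilon'=\min\{\sigma/2,\epsilon/(8C^2)\}$.

For each good direction, either $\mu(F_\theta)<\epsilon'\mu(B(1))$, or (1) gives $\mu(F_\theta)=O(C\delta^{\sigma/2})$. In both cases $\mu(F_\theta)\le C\epsilon'$ when $\delta$ is small. The other directions carry at most a fraction $\epsilon'$ of $\nu$. Therefore
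$$\int\mu(F_\theta)\,d\nu(\theta)\le4C\,(C\epsilon'+C\epsilon')\le\epsilon.\qquad∎$$

## 7. The counterexample: proof of Theorem C

We first build a regular set with small projections in one cluster of directions. This is a variant of a construction of Orponen and Ren [OR], and its direction measure has a polylogarithmic Frostman constant. We then place small rotated copies side by side. Averaging over the rotations makes the Frostman constant absolute, while each copy keeps much more mass than $\delta^\kappa$. All implied constants in this section are absolute.

**One cluster.** Let $N\ge4$ be a power of two, and put
$$q=N^2,\qquad\rho=q^{-3},\qquad\delta=\rho^N=N^{-6N}.$$
Take independent uniform digits $a_i\in\{0,\dots,q^2-1\}$ and $b_i,t_i\in\{0,\dots,q-1\}$. Set
$$a=q\sum_{i\ge1}a_i\rho^i,\qquad b=\sum_{i\ge1}b_i\rho^i,\qquad t=q\sum_{i\ge1}t_i\rho^i .$$
Let $\mu_0$ be the law of $(a,b)$, with support $K_0\subset[0,1]^2$. Let $\nu_0$ be the law of $(1,t)/\sqrt{1+t^2}$.

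*(i) Regularity.* In base $q$, the number $b$ uses the positions divisible by 3, and $a$ uses the others. So at every binary position, one of $a,b$ has a fair random bit and the other has 0. Fixing the first $j$ bits splits $\mu_0$ into $2^j$ pieces of mass $2^{-j}$, lying in distinct closed dyadic squares of side $2^{-j}$. Hence $\mu_0(B(x,r))\asymp r$ for $x\in K_0$ and $r\le4$.

*(ii) Directions.* Fixing $t_1,\dots,t_k$ splits the law of $t$ into pieces of mass $q^{-k}$ and diameter at most $\rho^k$. Their left endpoints are distinct multiples of $q\rho^k$. An interval of length $r\in(\rho^{k+1},\rho^k]$ meets at most one piece, so its mass is at most $q^{-k}\le qr^{1/3}$. Hence $\nu_0(B(x,r))\lesssim qr^{1/3}$.

*(iii) Projections.* We have $a+tb=q\sum_{i\ge1}c_i\rho^i$, where
$$c_i=a_i+\sum_{u+v=i}t_ub_v\in\{0,\dots,iq^2-1\}.$$
The vector $(c_1,\dots,c_N)$ takes at most $(Nq^2)^N=N^{5N}=\delta^{-5/6}$ values. The remaining terms sum to at most $\sum_{i>N}i\rho^{i-1}\le2N\delta$. So for every $\theta\in\operatorname{spt}\nu_0$, the set $\pi_\theta K_0$ is covered by $\delta^{-5/6}$ intervals of length $2N\delta$.

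**Many clusters.** Let $M=q^6=N^{12}$. For $0\le i<M$, let $R_i$ be the rotation by $2\pi i/M$, and put
$$S_i(z)=\Big(\frac i{2M},0\Big)+\frac{R_iz}M,\qquad F_i=S_i(K_0)\subset B(1),$$
$$\mu=\frac1M\sum_i(S_i)_*\mu_0,\qquad\nu=\frac1M\sum_i(R_i)_*\nu_0 .$$

*The measure $\mu$ is Ahlfors $(1,O(1))$-regular.* A ball of radius $r$ meets $O(1+rM)$ of the sets $F_i$. By (i), each contributes mass $O(\min\{r,1/M\})$. This gives the upper bound.

For the lower bound, let $x\in F_i$. If $r\le4/M$, the $i$-th copy alone gives $B(x,r)$ mass $\gtrsim r$. If $4/M<r\le1$, then $B(x,r)$ contains every $F_k$ with $|k-i|\le rM/2$, so its mass is again $\gtrsim r$. The support has diameter less than 1.

*The measure $\nu$ is $(\frac16,O(1))$-Frostman.* If $r\le1/M$, then $q\le r^{-1/6}$, and (ii) gives $\nu(B(x,r))\lesssim r^{1/6}$. If $1/M<r\le1$, then $B(x,r)$ contains $O(rM)$ of the $M$ rotates of any given direction. So $\nu(B(x,r))\lesssim r\le r^{1/6}$.

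*Every direction is bad for one copy.* Each $\theta\in\operatorname{spt}\nu$ equals $R_i\theta_0$ for some $i$ and some $\theta_0\in\operatorname{spt}\nu_0$. Then $\pi_\theta F_i$ is a translate of $M^{-1}\pi_{\theta_0}K_0$. By (iii),
$$|\pi_\theta F_i|_\delta\lesssim N\delta^{-5/6},\qquad\text{while}\qquad\mu(F_i)\ge N^{-12}.$$
Since $N\le\log\frac1\delta$, Theorem C follows. ∎

**The faulty step in [O].** The deduction of Statement B goes through [O, Lemma 7.1]. Its proof constructs probability measures $\mu_\theta$ and sets $K(j,\theta)$ satisfying an inequality of the form
$$\sum_Q\int\mu_\theta(Q)\,(\mu_\theta)_Q\big(K(j,\theta)\big)\,d\nu(\theta)\ge c,$$
where $(\mu_\theta)_Q$ is the normalised restriction to the cube $Q$. It concludes that a single cube satisfies $\int(\mu_\theta)_Q(K(j,\theta))\,d\nu(\theta)\ge c$.

This does not follow, because the weights $\mu_\theta(Q)$ depend on $\theta$. Different directions can use different cubes, as they do in the example above. Theorem A is unaffected, and so are applications that use only Theorem A, such as [R].
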